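\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleit}[theorem]{Example}
\newtheorem{remarkit}[theorem]{Remark}
\newenvironment{example}{\begin{exampleit}\rm}{\end{exampleit}}
\newenvironment{remark}{\begin{remarkit}\rm}{\end{remarkit}}
\newenvironment{pf}{\par\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Dimension and the number of fixed points\\ of non-bounding GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
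\maketitle

\section{Introduction}

Let $M$ be a closed unitary (that is, stably complex) manifold of dimension $2n>0$, on which a compact torus $T$ acts preserving the unitary structure and with a finite number $k$ of fixed points. In general $k$ places no restriction on $n$, since every even-dimensional sphere has linear actions with two fixed points. These spheres, however, are equivariant boundaries. In 1979 Kosniowski \cite{Kos} conjectured that if $T$ is a circle and $M$ does not bound equivariantly then $k$ grows at least linearly with $n$, and he suggested the inequality $k>n/2$. By restriction to a generic circle, the conjecture implies the same statement for every torus. For general unitary manifolds it is not even known that $k$ must tend to infinity with $n$.

Here we shall settle this last question for actions of GKM type \cite{GKM,GZ}, by which we mean that the weights at each fixed point are pairwise linearly independent. We show that if $M$ is of GKM type and does not bound equivariantly then
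\begin{equation}\label{main}
n\le 416\,k^3
\end{equation}
(see Theorem \ref{unitary}, which also allows a bounded number of weights on each line). The torus may have rank as small as two, and nothing is assumed about the cohomology or the Chern numbers of $M$. We also obtain a polynomial bound for manifolds which are merely oriented (see Theorem \ref{oriented}). It implies that an oriented GKM manifold with a nonzero Pontryagin number has dimension at most $832\,\chi(M)^5$.

Earlier work on the conjecture has taken three directions. The first concerns very small $k$. If $k=2$ then $n$ is $1$ or $3$ \cite{Kos} (see also \cite{PT}), and an almost complex manifold with $k=3$ has $n=2$ \cite{Jang}; six-dimensional almost complex GKM manifolds with $k=4$ are studied in \cite{JKMS}. In the second, lower bounds for $k$ are deduced from hypotheses on particular characteristic numbers \cite{CKP,GPS,LL}. The third, which is the closest to this paper, keeps the hypothesis that $M$ does not bound equivariantly and enlarges the torus. For effective actions of a torus of rank $n$, L\"u and Tan \cite{LT} proved that $k\ge\lceil n/2\rceil+1$, and Darby \cite{Darby} improved this to $k\ge n+1$. Wen and Ma \cite{WM} proved a linear bound for tori of rank $n-1$. As far as we know, no bound for $n$ in terms of $k$ alone has been available for non-bounding unitary GKM manifolds with tori of smaller rank.

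The inequality (\ref{main}) falls short of the linear bound which Kosniowski predicted, and it does not decide the conjecture for arbitrary circle actions. We do obtain linear bounds in two situations, each containing the case of rank $n$. If every four weights at a fixed point are linearly independent then $k\ge n+1$, which is sharp (see Theorem \ref{indep}). If a torus of rank $n-c$ acts effectively then, with no GKM hypothesis, $k$ is bounded below by a linear function of $n$ for each fixed $c$ (see Theorem \ref{rank}).

The proof of (\ref{main}) starts by cancelling fixed points which have the same weights and opposite signs. We then apply the localization formula to the fixed submanifold of the kernel of a weight $w$. This shows that every surviving multiset of weights $V$ has, for each $w\in V$, a partner $W\ne V$ which is congruent to it modulo $w$. When $n$ is much larger than $k$, one partner has to serve for many weights. If all weights had comparable lengths this could be excluded by measuring the perimeter of the convex hull of the points where $V$ and $W$ differ. The difficulty is that the lengths can be spread over arbitrarily many scales.

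To deal with this we work downwards from the longest weights. Partners with respect to these weights differ in few places, and so can be told apart by power sums of low degree. We sort the surviving multisets by these power sums and retain only the smallest class. A congruence between two different classes forces its modulus to divide a nonzero binary form of low degree. Thus the class which we retain still contains all the partners it needs, except for the weights on a controlled number of lines, and the argument can be repeated. Pairs of finite sets with the same projections in several directions are familiar in discrete tomography: the use of their convex hull goes back to R\'enyi \cite{Renyi}, and their relation to power sums is studied by Alpers and Tijdeman \cite{AT}.

There are five further sections. Section 2 recalls the fixed point data of a torus action and derives the congruences. Section 3 contains three estimates for a single pair of congruent multisets, and Section 4 carries out the iteration. The dimension bounds for GKM manifolds are deduced in Section 5. Finally Section 6 gives the stronger bounds which hold when there are fewer linear relations among the weights.

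\section{Fixed point data and congruences}

This section fixes our notation and reduces the problem to one about finite sets of lattice vectors. All manifolds are smooth, closed and of pure dimension, but need not be connected.

Let $\Lambda$ be the character lattice of $T$, written additively and identified with $H^2_T({\rm pt};\Z)$. Elements of a multiset are counted with multiplicity unless they are said to be distinct. If $V$ and $W$ are finite multisets in a lattice $\Lambda$ and $w\in\Lambda$, we write
$$V\equiv W \pmod w$$
when $V$ and $W$ have the same image, as multisets, in $\Lambda/\Z w$.

Suppose that $T$ acts with finitely many fixed points on an oriented manifold $N$, and let $e_p(N)$ be the equivariant Euler class of the oriented representation $T_pN$. The localization formula of Atiyah--Bott \cite{AB} and Berline--Vergne \cite{BV} states that
\begin{equation}\label{loc}
\int_N\eta=\sum_{p\in N^T}\frac{\eta|_p}{e_p(N)}
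\end{equation}
for all $\eta\in H_T^*(N;\Q)$. In particular $\sum_p 1/e_p(N)=0$ if $\dim N>0$.

Now let $M$ be a $T$-manifold of dimension $2n>0$ with $k<\infty$ fixed points. We shall treat two cases side by side.

In the {\em unitary case} a sum $TM\oplus\R^j$ is given an invariant complex structure, where $T$ acts trivially on $\R^j$. This orients $M$. It also makes the normal bundle of $M^H$ complex for every closed subgroup $H\subseteq T$, since that bundle is the sum of the nontrivial isotypic components of $TM\oplus\R^j$ along $M^H$. The {\em type} of a fixed point $p$ is the multiset of the $n$ weights of the complex representation $T_pM$. For each type $W$ let $E_W$ be the corresponding complex representation, with its complex orientation.

In the {\em oriented case} $M$ is only assumed to be oriented. The $n$ weights at $p$ are then defined up to sign, and the {\em type} of $p$ is the multiset of the $2n$ weights of $T_pM\otimes\C$. For each type $W$ let $E_W$ be the corresponding real representation, with an orientation chosen once and for all. The equivariant automorphisms of $E_W$ form a product of complex general linear groups, so they preserve this orientation.

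In both cases a fixed point $p$ of type $W$ has a sign $\epsilon_p=\pm1$, which compares the orientation of $M$ at $p$ with that of $E_W$. Let $c_W$ be the sum of the signs of the fixed points of type $W$. We call $W$ {\em essential} if $c_W\neq0$, and we say that the fixed point data {\em cancel} if there is no essential type. The following is a special case of the theorem of Hamrick and Ossa that a unitary $T$-manifold is determined up to equivariant bordism by its fixed point set and normal bundle.

\begin{theorem}[\cite{HO}; see also \cite{GGK}, Appendix H]\label{HO}
A unitary $T$-manifold with finitely many fixed points bounds equivariantly if and only if its fixed point data cancel.
\end{theorem}

\begin{example}\label{cpn}
Let $T$ act linearly on $\C P^n$ with distinct weights $a_0,\ldots,a_n$. The types are $W_i=\{a_j-a_i:j\ne i\}$, all the signs are positive, and $W_i\equiv W_j$ modulo $a_j-a_i$. The choice $a_i=(i,i^2)$ gives an action of GKM type of a torus of rank two. If we take the disjoint union of $\C P^n$ and its negative, with generic and different choices of the $a_i$ on the two copies, we get a GKM manifold whose Chern numbers all vanish but which does not bound equivariantly.
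\end{example}

\begin{example}\label{s6}
A maximal torus of $G_2$ acts on the almost complex manifold $S^6=G_2/SU(3)$ with two fixed points. Their types are $V=\{a,b,-a-b\}$ and $W=-V$, where $a,b$ is a basis of $\Lambda$. These are congruent modulo each of the three elements of $V$.
\end{example}

\begin{proposition}\label{partner}
Suppose that $M$ is unitary, or that $M$ is oriented and of GKM type. If $V$ is an essential type and $w\in V$, then there is an essential type $W\ne V$ such that $W\equiv V\pmod w$.
\end{proposition}

\begin{pf}
Let $H\subseteq T$ be the kernel of the character $w$, so that the character group of $H$ is $\Lambda/\Z w$. Write $E_V=E_V^H\oplus\rho$ as a representation of $H$. Let $N$ be the union of the components of $M^H$ whose normal representation is isomorphic to $\rho$ (over $\C$ in the unitary case, over $\R$ in the oriented case). Then $N$ is a closed $T$-invariant submanifold of dimension $\dim E_V^H>0$. A fixed point of $T$ lies in $N$ if and only if its type is congruent to $V$ modulo $w$.

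The automorphisms of $\rho$ preserve orientation. This is clear in the unitary case. In the oriented case the GKM condition implies that every element of $V$ other than $\pm w$ has infinite order in $\Lambda/\Z w$. Hence all the irreducible summands of $\rho$ are of complex type, and the automorphism group of $\rho$ is again a product of complex general linear groups. An orientation of $\rho$ therefore orients the normal bundle of $N$, and so orients $N$.

In the same way, for each type $W\equiv V\pmod w$ the orientations of $E_W$ and $\rho$ orient the $T$-representation $E_W^H$. Let $e'_W\neq0$ be its equivariant Euler class. A fixed point $p$ of type $W$ has $e_p(N)=\epsilon_pe'_W$, and so (\ref{loc}) gives
$$\sum_{W\equiv V\ ({\rm mod}\ w)}\frac{c_W}{e'_W}=0.$$
The term with $W=V$ is nonzero, so some other term is nonzero too.
\end{pf}

This is all the topology we shall need, and it is convenient to give the conclusion a name.

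\begin{definition}\label{closed}
A {\bf closed system} of size $s\ge1$ in a lattice $\Lambda$ is a nonempty finite set $\Omega$ of multisets, each consisting of $s$ nonzero elements of $\Lambda$, such that for every $V\in\Omega$ and $w\in V$ there is some $W\in\Omega$ with $W\ne V$ and $W\equiv V\pmod w$.
\end{definition}

Thus under the hypotheses of Proposition \ref{partner}, if the fixed point data do not cancel then the essential types form a closed system with at most $k$ members. Its size is $n$ in the unitary case and $2n$ in the oriented case.

\section{Pairs of congruent multisets}

Throughout this section $V$ and $W$ are different finite multisets of the same cardinality in a lattice. Removing their common elements, with multiplicity, leaves disjoint nonempty multisets
$$A=V\setminus W,\qquad A'=W\setminus V$$
of the same cardinality $h(V,W)$. Since $2h(V,W)$ is the $\ell^1$ distance between the multiplicity functions of $V$ and $W$, the function $h$ satisfies the triangle inequality. If $V\equiv W\pmod w$ then $A\equiv A'\pmod w$, and hence
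\begin{equation}\label{match}
\mbox{there is a bijection $v\mapsto v'$ from $A$ to $A'$ with $v'-v\in\Z w\setminus\{0\}$.}
\end{equation}

For the rest of the section the lattice is $\Z^2\subset\R^2$, and $|v|$ is the Euclidean length of $v$. Regarding the elements of $\Z^2$ as linear forms in two variables, we define the power sums
$$p_i(V)=\sum_{v\in V}v^i\in\Q[X,Y].$$

\begin{lemma}\label{power}
(i) There is an $i$ with $1\le i\le h(V,W)$ and $p_i(V)\ne p_i(W)$.

\noindent (ii) If $V\equiv W\pmod w$ then $w$ divides $p_i(V)-p_i(W)$ for all $i\ge1$.
\end{lemma}

\begin{pf}
If (i) failed, then $p_i(A)=p_i(A')$ for $1\le i\le h(V,W)$. Newton's identities would give $\prod_{v\in A}(z-v)=\prod_{v\in A'}(z-v)$ in $\Q[X,Y,z]$, and so $A=A'$. Part (ii) follows from (\ref{match}).
\end{pf}

\begin{lemma}\label{hamming}
If $V\equiv W\pmod w$ and each of $V$ and $W$ has at most $N$ elements of length at least $|w|/2$, then $h(V,W)\le 2N$.
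\end{lemma}

\begin{pf}
Each of the $h(V,W)$ pairs $v,v'$ in (\ref{match}) satisfies $|v'-v|\ge|w|$, so it has a member of length at least $|w|/2$.
\end{pf}

The next lemma adds a measurement of lengths to the convex hull argument of \cite{Renyi}.

\begin{lemma}\label{perimeter}
Let $x,y>0$. Suppose that $V$ and $W$ are congruent modulo each of $m$ pairwise linearly independent vectors $w_1,\ldots,w_m$ of length at least $y$, and that $V$ has at most $a$ elements of length greater than $x$. Then
$$m\le a+\pi\Bigl(1+\frac xy\Bigr).$$
\end{lemma}

\begin{pf}
We may assume that $m\ge2$. Let $P$ be the convex hull of $A\cup A'$. By (\ref{match}) it contains segments parallel to $w_1$ and to $w_2$, so it is a two-dimensional polygon. A supporting line of $P$ parallel to $w_i$ contains a point of $A\cup A'$. By (\ref{match}) it therefore contains a point of $A$ and a point of $A'$ at distance at least $y$ from each other. There are two such lines for each $i$. We thus obtain $2m$ different edges $e$ of $P$, and on each of them a point $v_e\in A$ and a segment $I_e\subseteq e$ of length $y$ with $v_e$ as an endpoint.

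A point lies on at most two edges, so at most $2a$ of these edges have $|v_e|>x$. For the others, $I_e$ lies in the disc $D$ of radius $x+y$ about the origin, and hence in the boundary of the convex set $P\cap D$. The perimeter of $P\cap D$ is at most that of $D$, and the segments $I_e$ have disjoint interiors. Therefore $(2m-2a)y\le2\pi(x+y)$.
\end{pf}

\begin{example}
In Example \ref{s6} we have $h(V,W)=3$, and $P$ is a hexagon whose edges are parallel to the three weights. The first two power sums of $V$ and $W$ agree, while
$$p_3(V)-p_3(W)=-6ab(a+b).$$
So the bound in Lemma \ref{power}(i) is attained, and the linear factors of this form are exactly those predicted by Lemma \ref{power}(ii).
\end{example}

\begin{remark}
Lemmas \ref{hamming} and \ref{perimeter} use congruence modulo $\Z w$, and not merely equality of the projections to $\R^2/\R w$. If $V$ is the set of vertices of a regular polygon centred at the origin with an odd number of sides, then $V$ and $-V$ are different but have the same projection along every element of $V$. So with real vectors and projections in place of congruences, there would be closed systems with two members and arbitrarily large size.
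\end{remark}

\section{The size of a closed system}

Our aim in this section is to bound the size of a closed system by a power of the number of its members. Fix an integer $d\ge1$ and a closed system $\Omega$ in $\Z^2$ such that each $V\in\Omega$ has at most $d$ elements on any line. Lines in this section always pass through the origin.

\begin{definition}
Let $S$ be a nonempty subset of $\Omega$ and let $\D$ be a finite set of lines. A vector is {\bf marked} if it lies on a line of $\D$. The pair $(S,\D)$ is {\bf admissible} if for every $V\in S$ and every unmarked $w\in V$ there is some $W\in S$ with $W\ne V$ and $W\equiv V\pmod w$.
\end{definition}

Thus $(\Omega,\emptyset)$ is admissible. The first step is to find several members of $S$ which are close together.

\begin{lemma}\label{star}
Let $(S,\D)$ be admissible, put $\delta=|\D|$, and suppose that some member of $S$ has an unmarked element. Then for some $b\ge2$ there are $b$ different members of $S$, any two of which satisfy
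$$h(W,W')\le d^2(b^2+b+1)(\delta+416).$$
\end{lemma}

\begin{pf}
Let $x$ be the greatest length of an unmarked element of a member of $S$, and put $y_j=2^{-j}x$ for $j\ge0$. For $V\in S$ let $S_j(V)$ consist of $V$ together with all the $W\in S$ which are congruent to $V$ modulo some unmarked $w\in V$ with $|w|\ge y_j$. Define
$$b_j=\max_{V\in S}|S_j(V)|,\qquad N_j=\max_{V\in S}\#\{w\in V:|w|\ge y_j\}.$$
By admissibility and the choice of $x$ we have $2\le b_0\le b_1\le\cdots\le|S|$.

We first bound $N_j$ in terms of $b_j$. Let $V\in S$. It has at most $d\delta$ marked elements, and these include all its elements of length greater than $x$. On each line outside $\D$ which contains an element of $V$ of length at least $y_j$, choose such an element $w$, and choose $W\in S_j(V)\setminus\{V\}$ with $W\equiv V\pmod w$. By Lemma \ref{perimeter} each $W$ is chosen at most $d\delta+\pi(1+2^j)$ times. Each line contains at most $d$ elements of $V$, so
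\begin{equation}\label{Nj}
N_j\le d\delta+d(b_j-1)\bigl(d\delta+\pi(1+2^j)\bigr)\le d^2b_j\bigl(\delta+\pi(1+2^j)\bigr).
\end{equation}

Next we select a scale at which $b_j$ grows slowly. Let $j$ be the least index such that
\begin{equation}\label{stop}
\mbox{either}\quad b_{j+1}=b_j,\quad\mbox{or}\quad b_j\ge8\ \mbox{ and }\ b_{j+1}\le2b_j.
\end{equation}
It exists because the sequence is bounded. Put $b=b_j$. For $i<j$ we have $b_{i+1}\ge b_i+1$, and moreover $b_{i+1}>2b_i$ if $b_i\ge8$. If $j\le6$ this gives $b\ge j+2\ge2^{j-3}$. If $j>6$ it gives $b_6\ge8$ and then $b\ge 8\cdot 2^{j-6}$. So $2^j\le8b$ in all cases, and since $b\ge2$ we have
$$\pi(1+2^{j+1})\le\pi(1+16b)\le52b.$$
Hence (\ref{Nj}) yields
\begin{equation}\label{Nj1}
N_{j+1}\le d^2b_{j+1}(\delta+52b).
\end{equation}

Choose $V\in S$ with $|S_j(V)|=b$. By Lemma \ref{hamming} we have $h(V,W)\le2N_{j+1}$ for every other $W\in S_j(V)$. Thus any two members of $S_j(V)$ are at distance at most $4N_{j+1}$, and at most $2N_{j+1}$ when $b=2$. By (\ref{stop}) and (\ref{Nj1}) this distance is at most $d^2\kappa(\delta+52b)$, where
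$$\kappa=4\ \mbox{ if }b=2,\qquad\kappa=4b\ \mbox{ if }3\le b\le7,\qquad\kappa=8b\ \mbox{ if }b\ge8.$$
In each case $\kappa\le b^2+b+1$ and $52b\kappa\le416b^2$. So the members of $S_j(V)$ have the required property.
\end{pf}

We now use power sums to pass to a smaller admissible pair.

\begin{proposition}\label{step}
Under the hypotheses of Lemma \ref{star} there are an integer $B\ge2$ and an admissible pair $(S',\D')$ such that
$$|S'|\le\frac{|S|}{B}\qquad\mbox{and}\qquad|\D'|+416\le d^2B^3\,(|\D|+416).$$
\end{proposition}

\begin{pf}
Take $b$ as in Lemma \ref{star} and put $L=d^2(b^2+b+1)(\delta+416)$. Call two members of $S$ equivalent if their power sums $p_1,\ldots,p_L$ agree, and let $B$ be the number of equivalence classes. By Lemma \ref{power}(i) the $b$ members provided by Lemma \ref{star} are pairwise inequivalent, so $B\ge b\ge2$. Let $S'$ be a class of least cardinality. Then $|S'|\le|S|/B$.

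For each of the other $B-1$ classes $S''$, choose $i\le L$ such that $p_i$ takes different values on $S'$ and $S''$, and let $F_{S''}$ be the difference of these values. This is a nonzero binary form of degree at most $L$, so the nonzero vectors which divide it lie on at most $L$ lines. Let $\D'$ be obtained by adding all these lines to $\D$.

To see that $(S',\D')$ is admissible, let $V\in S'$ and suppose that $w\in V$ lies on no line of $\D'$. Since $(S,\D)$ is admissible, there is some $W\in S\setminus\{V\}$ with $W\equiv V\pmod w$. If $W$ belonged to a class $S''\ne S'$, then $w$ would divide $F_{S''}$ by Lemma \ref{power}(ii), contrary to the choice of $w$. So $W\in S'$.

Finally, as $b\le B$ we have $(B-1)L\le d^2(B^3-1)(\delta+416)$, and therefore
$$|\D'|+416\le\delta+416+(B-1)L\le d^2B^3(\delta+416)$$
as required.
\end{pf}

\begin{theorem}\label{system}
Let $\Omega$ be a closed system of size $s$ in a lattice $\Lambda$ of any rank, and suppose that each member of $\Omega$ has at most $d$ elements on any line through the origin. Then
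$$s\le416\,d\,|\Omega|^{3+2\log_2d}.$$
\end{theorem}

\begin{pf}
Let $\Phi$ be the finite set of all vectors which occur in members of $\Omega$. Choose a homomorphism $\Lambda\to\Z^2$ which is injective on $\Phi\cup\{0\}$ and takes linearly independent pairs in $\Phi$ to linearly independent pairs. This is possible, since it only requires avoiding the zeros of finitely many nonzero polynomials on ${\rm Hom}(\Lambda,\Z^2)$. Homomorphisms preserve congruences, so the image of $\Omega$ is a closed system with the same $s$, $d$ and $|\Omega|$. We may therefore assume that $\Lambda=\Z^2$.

Put $e=3+2\log_2d$, so that $d^2B^3\le B^e$ whenever $B\ge2$. Start with the admissible pair $(\Omega,\emptyset)$ and apply Proposition \ref{step} as long as some member of $S$ has an unmarked element. At each step $|S|$ decreases, while the quantity
$$(|\D|+416)\,|S|^e$$
does not increase. So the process ends with a pair $(S,\D)$ for which $|\D|\le416\,|\Omega|^e$ and every element of every member of $S$ is marked. Since $S$ is nonempty, it follows that $s\le d\,|\D|$.
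\end{pf}

\section{Dimension bounds for GKM manifolds}

We can now return to torus actions and prove the results described in the introduction.

\begin{theorem}\label{unitary}
Let $M$ be a closed unitary $T$-manifold of dimension $2n>0$ with $k<\infty$ fixed points, which does not bound equivariantly. If $M$ is of GKM type then
$$n\le416\,k^3.$$
More generally, if at each fixed point at most $d$ of the weights lie on any one line through the origin, then $n\le416\,d\,k^{3+2\log_2d}$.
\end{theorem}

\begin{pf}
By Theorem \ref{HO} there is an essential type. By Proposition \ref{partner} the essential types form a closed system of size $n$ with at most $k$ members, and Theorem \ref{system} applies. The GKM condition is the case $d=1$.
\end{pf}

\begin{theorem}\label{oriented}
Let $M$ be a closed oriented $T$-manifold of GKM type and dimension $2n>0$ with $k<\infty$ fixed points, whose fixed point data do not cancel. Then $n\le416\,k^5$.
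\end{theorem}

\begin{pf}
The essential types form a closed system of size $2n$ with at most $k$ members, each having at most two elements on any line through the origin. Theorem \ref{system} with $d=2$ gives $2n\le832\,k^5$.
\end{pf}

\begin{corollary}
Let $M$ be a closed oriented manifold which has a nonzero Pontryagin number or odd Euler characteristic. If $M$ admits a torus action of GKM type with finitely many fixed points, then $\dim M\le832\,\chi(M)^5$.
\end{corollary}

\begin{pf}
We may assume that $\dim M>0$. The number of fixed points is $\chi(M)$. If the fixed point data cancelled, this number would be even. All the Pontryagin numbers would also vanish, by (\ref{loc}), because the restriction of an equivariant Pontryagin class to a fixed point depends only on its type. So Theorem \ref{oriented} applies.
\end{pf}

\begin{remark}
In Theorems \ref{unitary} and \ref{oriented} we may replace $k$ by the number of essential types, and the conditions on the weights are needed only for those types. In particular the sizes of the coefficients $c_W$ play no part.
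\end{remark}

\begin{remark}
For a circle action we have $d=n$, and Theorem \ref{unitary} gives no information. The proof of Proposition \ref{step} depends on the fact that a nonzero binary form of degree $L$ has at most $L$ non-proportional linear factors. For a circle the form is replaced by a nonzero integer, whose number of divisors is not controlled by $L$.
\end{remark}

\section{Linear and quadratic bounds}

When the weights satisfy fewer linear relations, Proposition \ref{partner} gives better bounds without any iteration. We keep the notation $A$, $A'$ and $h$ of Section 3, but the lattice may now have any rank. An action is called {\em $j$-independent} if any $j$ or fewer of the $n$ weights at a fixed point are linearly independent (see for example \cite{KS}). Thus $2$-independence is the GKM condition.

\begin{lemma}\label{cube}
Let $V\ne W$ be finite multisets which are congruent modulo each of $w_1,\ldots,w_m$, where $m\ge1$.

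\noindent (i) If $w_1,\ldots,w_m$ are linearly independent with real span $U$, then every coset of $U$ which meets $A\cup A'$ contains at least $2^{m-1}$ distinct points of $A$.

\noindent (ii) If any three or fewer of $w_1,\ldots,w_m$ are linearly independent, then $2h(V,W)\ge m^2-m+2$.
\end{lemma}

\begin{pf}
By (\ref{match}), for each $z\in A\cup A'$ and each $i$ we can fix a nonzero integer $c_i(z)$ such that one of $z$ and $z+c_i(z)w_i$ lies in $A$ and the other in $A'$.

This proves (i) when $m=1$. When $m>1$ the points $z$ and $z+c_m(z)w_m$ lie in different cosets of the span of $w_1,\ldots,w_{m-1}$, and (i) follows by induction.

For (ii), let $\xi$ be a real linear function which vanishes on no $w_i$, and let $z$ maximize $\xi$ on $A\cup A'$. Then $c_i(z)\xi(w_i)<0$ for all $i$, so $z$ determines the signs of the numbers $\xi(w_i)$. Hence $A\cup A'$ has at least as many points as there are chambers of the arrangement of hyperplanes $\xi(w_i)=0$. There are $2$ chambers if $m=1$ and $4$ if $m=2$. If $m\ge3$ the arrangement meets a generic three-dimensional subspace in $m$ planes, no three of which contain a common line, and these already cut out $m^2-m+2$ chambers.
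\end{pf}

\begin{theorem}\label{indep}
Let $M$ be a closed unitary or oriented $T$-manifold of dimension $2n>0$ with $k<\infty$ fixed points, whose fixed point data do not cancel.

\noindent (i) If the action is $3$-independent, then $n\le2(k-1)^2$ in the unitary case and $n\le4(k-1)^2$ in the oriented case.

\noindent (ii) If the action is $4$-independent, then $k\ge n+1$.
\end{theorem}

\begin{pf}
Let $V$ be an essential type. By Proposition \ref{partner} we have $k\ge2$, and some essential type $W\ne V$ is congruent to $V$ modulo $m=\lceil n/(k-1)\rceil$ pairwise independent elements $w_1,\ldots,w_m$ of $V$. Note that $n\le(k-1)m$.

(i) In the unitary case Lemma \ref{cube}(ii) gives
$$m(m-1)<2h(V,W)\le2n\le2(k-1)m,$$
so $m\le2(k-1)$. In the oriented case $h(V,W)\le2n$, and in the same way $m\le4(k-1)$.

(ii) It is enough to show that $m=1$. Suppose that $m\ge2$, and let $U$ be the span of $w_1$ and $w_2$. The two congruences show that $W$ contains nonzero integer multiples $n_1w_1$ and $n_2w_2$. By independence, the only weights of $V$ in $U$ are $w_1,w_2$ and the only weights of $W$ in $U$ are $n_1w_1,n_2w_2$, together with their negatives in the oriented case. An element of $W$ which is congruent to $w_2$ modulo $w_1$ lies in $U$, and so must be $w_2$ itself. Thus $w_2\in W$, and likewise $w_1\in W$. It follows that $V$ and $W$ have the same elements in $U$, so that $A$ does not meet $U$.

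By Lemma \ref{cube}(i) there are distinct $v,v'\in A$ with $v-v'\in U$. We have $v'\ne-v$, because $v\notin U$. So $w_1,w_2,v,v'$ are four different weights at one fixed point, and they are linearly dependent. This is a contradiction.
\end{pf}

\begin{example}
Taking $a_i=(i,i^2,i^3,i^4)$ in Example \ref{cpn} gives a $4$-independent action of a torus of rank four on $\C P^n$. So the bound in Theorem \ref{indep}(ii) is attained in the unitary case for every $n$. The standard action of a torus of rank three on the quaternionic projective plane is $3$-independent with $n=4$ and $k=3$, so in the oriented case $4$-independence cannot be weakened to $3$-independence.
\end{example}

Our last result needs no GKM hypothesis. It extends the linear bounds of \cite{LT,WM} from $c=0,1$ to every fixed $c$.

\begin{theorem}\label{rank}
Let a torus $T$ of rank $n-c\ge1$ act effectively on a closed connected unitary manifold $M$ of dimension $2n$, preserving the unitary structure and with $k<\infty$ fixed points. If $M$ does not bound equivariantly then
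$$n\le c+(k-1)\bigl\lfloor2+\log_2(c+2)\bigr\rfloor.$$
\end{theorem}

\begin{pf}
Let $V$ be an essential type. Since $M$ is connected and the action is effective, $V$ spans $\Lambda\otimes\R$, which has dimension $n-c$. Hence a subspace of dimension $r$ contains at most $r+c$ elements of $V$. Apply Proposition \ref{partner} to the members of a basis contained in $V$. This gives an essential type $W\ne V$ which is congruent to $V$ modulo $m\ge(n-c)/(k-1)$ linearly independent vectors.

By Lemma \ref{cube}(i) there are $2^{m-1}$ elements of $V$ in a subspace of dimension at most $m+1$. Therefore $2^{m-1}\le m+1+c$. Since $m-1\le2^{m-2}$ for every integer $m\ge1$, we obtain $2^{m-2}\le c+2$, and the result follows.
\end{pf}

\end{document}
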